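\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{Partial regularity for weak solutions to the Navier--Stokes equations without the local energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-energy weak solutions to the Navier--Stokes equations that are not assumed to be suitable.
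In three dimensions, we show that the velocity is pointwise H\"older continuous in the mean outside a set of parabolic Hausdorff dimension at most $4/3$.
In dimension $n\ge3$ the bound is $(n-2)(n+1)/n$.
The proof uses only the quadratic size of the nonlinearity, and under that hypothesis the bound is optimal.
\end{abstract}

\section{Introduction}
\label{S1}

This paper is concerned with the incompressible Navier--Stokes equations
\begin{equation}
\label{NS}
\left\{
\begin{split}
&u_t-\Delta u+\Div(u\otimes u)+\nabla p=f,\\
&\Div u=0
\end{split}
\right.
\end{equation}
in $\Omega\times(0,T)$, where $\Omega\subset\R^n$ is open and $n\ge3$.
The unknowns are the velocity $u$ and the pressure $p$, and $f$ is a given bounded force.
Our aim is to estimate, in space and time, the set on which an arbitrary weak solution of finite energy is irregular.

A point $z=(x,t)$ is usually called regular if $u$ is bounded near $z$, and the set of the remaining points is denoted by $\mathcal S$.
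Leray \cite{Leray} and Hopf \cite{Hopf} constructed global weak solutions, and Scheffer \cite{Sch76} began the study of $\mathcal S$.
For $n=3$, Caffarelli, Kohn and Nirenberg \cite{CKN} considered suitable weak solutions, that is, those obeying the local energy inequality
\begin{equation}
\label{LEI}
(\partial_t-\Delta)\frac{|u|^2}{2}+\Div\Big(\Big(\frac{|u|^2}{2}+p\Big)u\Big)+|\nabla u|^2\le f\cdot u .
\end{equation}
They showed that $z$ is regular as soon as
\begin{equation}
\label{CKN}
\limsup_{r\to0}\frac1r\int_{Q(z,r)}|\nabla u|^2<\ep,
\end{equation}
and concluded that
\[
\dim_P(\mathcal S)\le1,
\]
where $\dim_P$ is the parabolic Hausdorff dimension.
Other proofs were given by Lin \cite{Lin} and by Ladyzhenskaya and Seregin \cite{LS}, and a logarithmic refinement by Lei and Ren \cite{LR1}.
The box dimension of $\mathcal S$ has been estimated as well (Koh and Yang \cite{KY}, $95/63$; Wang and Yang \cite{WY}, $7/6$; Lu, Chi and Ren \cite{LCR}, $15/13$).
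There are analogous theorems for $n=4$ \cite{DG,Wu}, and for stationary solutions when $n=5$ \cite{Struwe} and $n=6$ \cite{DS}.
For the recent construction of singularities under a smooth force, see \cite{LR2} and the references there.

All of these bounds rest on \eqref{LEI} or a variant of it.
It is a long-standing question whether every Leray--Hopf solution satisfies \eqref{LEI}, and what remains of the theory for a solution that does not; see \cite{CKN,RRS}.
Without \eqref{LEI} much less is known.
If the strong energy inequality holds, the singular times have dimension at most $1/2$ \cite{Leray,Sch76}, but this gives no localization in space.
For the hyperdissipative equations, O\.za\'nski \cite{Oz} localized the singularities of Leray--Hopf solutions that form at the end of an interval of regularity.
One also has
\[
u_t,\ \nabla^2u\in L^{5/4}_{\rm loc}\qquad\text{and}\qquad \nabla^2u\in L^q_{\rm loc}\quad(q<4/3),
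\]
see \cite{SvW,GS} and \cite{Con,Lions}.
Through capacity estimates, two derivatives in $L^q$ bound the dimension of the set of non-Lebesgue points at best by $5-2q$, which exceeds $7/3$.
When $n\ge5$, the energy bounds do not even make the cubic term in \eqref{LEI} integrable.

In this paper we use the pointwise notion of regularity of Calder\'on and Zygmund \cite{CZ}.
We call $z$ a \emph{H\"older point} of $u$ if there are $u^*(z)\in\R^n$ and $\alpha>0$ such that
\begin{equation}
\label{holder}
\frac1{r^{n+2}}\int_{Q(z,r)}|u-u^*(z)|=O(r^\alpha)\qquad\text{as } r\to0 .
\end{equation}
Let $\Sigma$ be the set of points that are not H\"older points. It contains every non-Lebesgue point of $u$.
We prove that $\dim_P(\Sigma)\le4/3$ for $n=3$, with no energy inequality of any kind, and we obtain a corresponding bound in every dimension.

The paper has the following structure.
Section \ref{S2} states the results.
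Section \ref{S3} fixes the notation and the class of solutions.
Section \ref{S4} contains estimates for the Stokes system with an integrable stress.
In Section \ref{S5} we prove Proposition \ref{crit} and derive Theorems \ref{main}, \ref{spec} and \ref{stat} from it.
Section \ref{S6} contains the examples of Theorem \ref{sharp}.

\section{Main results}
\label{S2}

For $-1<h<1$ we put
\[
d(h)=\frac{(n-2)(n+1+h)}{n}.
\]
Thus $d(h)=(4+h)/3$ when $n=3$.
Weak solutions and the Hausdorff content $\mathcal P^d_\infty$ are defined in Section \ref{S3}.

\begin{theorem}
\label{main}
Let $u$ be a weak solution to \eqref{NS} with a pressure $p\in L^q_{\rm loc}$, $1<q<\infty$. Then
\[
\dim_P(\Sigma)\le d(0)=\frac{(n-2)(n+1)}{n}.
\]
More precisely, for each $d>d(0)$ there is $\alpha=\alpha(n,q,d)>0$ with the following property.
Given a compact set $K\subset\Omega\times(0,T)$ and $\ep>0$, there is a compact set $K_\ep\subset K$ such that $\mathcal P^d_\infty(K\setminus K_\ep)<\ep$, \eqref{holder} holds uniformly on $K_\ep$, and $u^*$ is $\alpha$-H\"older continuous on $K_\ep$ in the parabolic metric.
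\end{theorem}

\begin{remark}
The hypothesis on the pressure is satisfied by every Leray--Hopf solution in $\R^n$, on the torus, or in a smooth bounded domain \cite{SvW,GS}.
It cannot be omitted, because of Serrin's potential flows $u=a(t)\nabla\phi(x)$ \cite{Serrin}.
\end{remark}

\begin{remark}
Since $d(0)<n-1$, we may take $d=n-1$ and project $K\setminus K_\ep$ onto a hyperplane of $\R^n$.
It follows that, for almost every line $\ell$ with a given direction, $u^*$ is locally H\"older continuous on all of $(\ell\cap\Omega)\times(0,T)$, the singular times included.
\end{remark}

Theorem \ref{main} comes from a criterion that, like \eqref{CKN}, involves only the dissipation. Set
\[
\osc(z,r)=\frac1{r^{n+2}}\int_{Q(z,r)}\big|u(y,s)-\overline u_{B(x,r)}(s)\big|\,dy\,ds,
\]
and let $u_r$ be the spatial mollification of $u$ at scale $r$.

\begin{prop}
\label{crit}
Let $-1<h<1$ and $r_0\le1$, and let $u$ be a weak solution to \eqref{NS} in $Q(z,r_0)$, $z=(x,t)$.
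Suppose that $\norm{u}_{L^\infty L^2(Q(z,r_0))}+\norm{f}_\infty\le\Lambda$ and
\begin{equation}
\label{hyp}
\int_{Q(z,r)}|\nabla u|^2\le\Lambda r^{d(h)}\qquad\text{for all } r\le r_0 .
\end{equation}
Then, for $r/2\le r'\le r\le r_0$,
\begin{equation}
\label{concl}
\osc(z,r)+\esssup_{|s-t|<r^2}|u_{r'}(x,s)-u_r(x,s)|\le Cr^h,
\end{equation}
where $C=C(n,h,r_0,\Lambda)$.
If $n\ge5$ and $u$, $f$ do not depend on time, the exponent $d(h)$ in \eqref{hyp} may be replaced by $2+d_{\rm st}(h)$, where
\[
d_{\rm st}(h)=\frac{(n-4)(n-1+h)}{n-2}.
\]
\end{prop}

Let us describe what takes the place of \eqref{LEI}.
Write $M$ and $E$ for the integrals of $|u|^2$ and $|\nabla u|^2$ over a unit cylinder, and split $u$ at a length $\ell$.
The scales below $\ell$ contribute at most $\ell^2E$ to $M$.
The scales above $\ell$ are, up to a smooth remainder, the response of the Stokes system to a stress whose $L^1$ norm is $M$. They contribute at most $C\ell^{-n}M^2$.
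The best choice of $\ell$ gives
\[
M^{\frac4{n+2}}E^{\frac n{n+2}} .
\]
The power of $M$ is less than one, so it can be absorbed.
This leaves $E^{n/(n-2)}$, whereas the Poincar\'e inequality gives only $E$.

The splitting is that of Nash \cite{Nash} and Schonbek \cite{Schonbek}.
We remove the pressure by passing to the vorticity, as Serrin did \cite{Serrin}, and we iterate over scales as in \cite{Lin,LS}.
To start the iteration, and again to control oscillations in time, we work with two radii related by a power. This device is used for box dimensions in \cite{KY,WY}.

Proposition \ref{crit} also bounds the whole spectrum of spatial singularities, in any domain and with no condition on the pressure.

\begin{theorem}
\label{spec}
Let $u$ be a weak solution to \eqref{NS} and let $-1<h<1$.
Then $\osc(z,r)=O(r^h)$ as $r\to0$ at $\mathcal P^{d(h)}$-almost every point $z$.
\end{theorem}

For stationary solutions the exponent improves.

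\begin{theorem}
\label{stat}
Let $n\ge5$ and let $u\in H^1_{\rm loc}(\Omega)$ be a weak solution to the stationary Navier--Stokes equations with a bounded force.
Then the points of $\Omega$ that are not H\"older points of $u$ form a set of Hausdorff dimension at most $(n-4)(n-1)/(n-2)$.
\end{theorem}

We shall prove all these statements for the more general system
\begin{equation}
\label{QS}
u_t-\Delta u+\nabla p=\Div F,\qquad \Div u=0,\qquad |F|\le|u|^2+g,
\end{equation}
where $F$ is a measurable matrix field and $g$ is locally bounded.
In this class neither the exponent $d(h)$ nor the notion of regularity can be improved.

\begin{theorem}
\label{sharp}
Consider weak solutions
\[
u\in L^\infty(-1,1;L^2(\R^n))\cap L^2(-1,1;H^1(\R^n))
\]
to \eqref{QS} with $p=0$ and $g=0$.
\begin{enumerate}[(1)]
\item
For $-1<h<1$ and $0<d<d(h)$, there are such a solution and a compact set $K\subset\R^n$ of Hausdorff dimension at least $d$ for which
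\[
\limsup_{r\to0}r^{-h}\osc(z,r)=\infty\qquad\text{for all } z\in K\times\{0\}.
\]
\item
There is such a solution for which $\mathcal S$ has positive Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} falls short of the Caffarelli--Kohn--Nirenberg theorem in two respects.
We do not prove that $u$ is bounded near a H\"older point, and the dimension is $4/3$ instead of $1$.
By Theorem \ref{sharp}, either improvement would have to use more than the size of the nonlinearity.
The examples there do not solve \eqref{NS}, and we do not claim that $4/3$ is attained by a Leray--Hopf solution.
\end{remark}

\section{Notations and definitions}
\label{S3}

For $z=(x,t)$ we write
\[
B(x,r)=\{y:|y-x|<r\},\qquad I(t,r)=(t-r^2,t+r^2),\qquad Q(z,r)=B(x,r)\times I(t,r),
\]
and we omit the center when it is the origin.
The cylinders $Q(z,r)$ are the balls of the parabolic metric $\max\{|x-y|,|t-s|^{1/2}\}$.
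The Hausdorff measure and dimension for this metric are $\mathcal P^d$ and $\dim_P$.
The content $\mathcal P^d_\infty(Z)$ is the infimum of $\sum r_i^d$ over all countable covers of $Z$ by cylinders $Q(z_i,r_i)$. It has the same null sets as $\mathcal P^d$.

\begin{definition}
A vector field $u$ is a weak solution to \eqref{QS} in $\Omega\times(0,T)$ if
\begin{enumerate}[(1)]
\item
$u$ belongs locally to $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\Div u=0$;
\item
$|F|\le|u|^2+g$ and, for every divergence free $\phi\in C_c^\infty(\Omega\times(0,T))$,
\begin{equation}
\label{weak}
\int u\cdot(\phi_t+\Delta\phi)=\int F:\nabla\phi .
\end{equation}
\end{enumerate}
It has the pressure $p$ if the first equation in \eqref{QS} holds in the sense of distributions.
Weak solutions to \eqref{NS} are defined in the same way.
\end{definition}

Integrating $f$ in the variable $x_1$, we can write $f=\Div F_0$ with $F_0$ locally bounded.
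Hence \eqref{NS} is the special case $F=F_0-u\otimes u$ of \eqref{QS}, and $F$ is independent of time if $u$ and $f$ are.
From now on we work with \eqref{QS}, and in Proposition \ref{crit} we replace $\norm{f}_\infty$ by $\norm{g}_\infty$.

Fix a radial function $0\le\eta\in C_c^\infty(B(1))$ with integral one.
Let $\eta_r=r^{-n}\eta(\cdot/r)$ and $u_r=\eta_r*u$, with convolution in space only.
The average over a ball $B$ is $\overline u_B$.

For a fixed point $z=(x,t)$, we rescale $Q(z,r)$ to $Q(1)$ by
\[
U(y,s)=r\,u(x+ry,t+r^2s),\qquad b(s)=\int U(y,s)\eta(y)\,dy=r\,u_r(x,t+r^2s),
\]
and introduce the dimensionless quantities
\begin{equation}
\label{scaled}
\begin{split}
A(r)&=\esssup_{|s|<1}|b(s)|,\qquad X(r)=\int_{Q(1)}|U-b|^2,\qquad Y(r)=[U-b],\\
E(r)&=r^{2-n}\int_{Q(z,r)}|\nabla u|^2,\qquad M(r)=r^{-n}\int_{Q(z,r)}|F|.
\end{split}
\end{equation}
Here
\[
[v]=\norm{v}_{L^1(Q(1))}+\esssup_{|s|<1}\norm{v(s)}_{H^{-n}(B(1))},
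\]
and $H^{-n}(B(1))$ is the dual of $H^n_0(B(1))$.
The Poincar\'e inequality gives $X(r)\le CE(r)$.

To treat both cases of Proposition \ref{crit} together, we set
\[
m=n\ \text{ in general},\qquad m=n-2\ \text{ in the stationary case with } n\ge5 .
\]
In either case $m\ge3$.
The notation $a\lesssim a'$ means $a\le Ca'$. In Section \ref{S4}, $C$ depends only on $n$, and $C_\theta$ only on $n$ and $\theta$.

\section{Auxiliary lemmas}
\label{S4}

We begin with the Stokes potential of an integrable stress.

\begin{lemma}
\label{pot}
Let $F\in L^1(Q(1))$, independent of time in the stationary case.
There is a divergence free field $w$ on $\R^n\times(-1,1)$ that satisfies \eqref{weak} in $Q(1)$ and obeys, for all $\ell>0$,
\[
[w]\lesssim\norm{F}_{L^1(Q(1))},\qquad
\norm{w_\ell}^2_{L^2(\R^n\times(-1,1))}\lesssim\ell^{-m}\norm{F}^2_{L^1(Q(1))}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K(\cdot,s)$ be the kernel of $e^{s\Delta}\mathbb P\Div$ for $s>0$, where $\mathbb P$ is the Leray projection, and let $\mathcal K=0$ for $s\le0$. It satisfies
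\[
|\mathcal K(y,s)|\lesssim(|y|+\sqrt s)^{-n-1},\qquad
|\widehat{\mathcal K}(\xi,s)|\lesssim|\xi|e^{-s|\xi|^2};
\]
see \cite[Chapter 11]{Lem}.
Extend $F$ by zero and let $w$ be the space-time convolution of $\mathcal K$ and $F$.

Since $\norm{\mathcal K(s)}_{L^1}\lesssim s^{-1/2}$, we have $\norm{w}_{L^1(Q(1))}\lesssim\norm F_{L^1}$.
Moreover $|\widehat w(\xi,s)|\lesssim|\xi|\norm F_{L^1}$, and $|\xi|^2(1+|\xi|^2)^{-n}$ is integrable because $n\ge3$.
This proves the first estimate.
The second follows from Young's convolution inequality and
\[
\norm{\eta_\ell*\mathcal K}^2_{L^2(\R^{n+1})}
\lesssim\int_{\R^n}\int_0^\infty|\widehat\eta(\ell\xi)|^2|\xi|^2e^{-2s|\xi|^2}\,ds\,d\xi\lesssim\ell^{-n}.
\]

In the stationary case we instead convolve in space with $\mathcal K_0=\int_0^\infty\mathcal K(s)\,ds$.
We have $|\mathcal K_0(y)|\lesssim|y|^{1-n}$ and $|\widehat{\mathcal K_0}(\xi)|\lesssim|\xi|^{-1}$.
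The first estimate follows from the local integrability of $\mathcal K_0$ and the embedding of $L^1$ into $H^{-n}$.
The second follows from $\int|\widehat\eta(\ell\xi)|^2|\xi|^{-2}d\xi\lesssim\ell^{2-n}$.
\end{proof}

Next we estimate solutions of the homogeneous system without referring to their pressure.

\begin{lemma}
\label{hom}
Let $H$ be divergence free and satisfy \eqref{weak} in $Q(1)$ with $F=0$. Then
\[
\norm{H}_{L^\infty(Q(1/2))}+\norm{\nabla H}_{L^\infty(Q(1/2))}\lesssim[H].
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the heat operator or the Laplacian.
Let $\mathcal E$ be its fundamental solution multiplied by a cut-off function that equals one near the origin and is supported in $Q(1/8)$ or $B(1/8)$, respectively.
Then $k=\delta-\mathcal L\mathcal E$ is smooth and compactly supported, and every distribution $v$ satisfies
\begin{equation}
\label{para}
v=\mathcal E*\mathcal Lv+k*v
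\end{equation}
wherever the convolutions are defined.

Testing with $e_j\partial_i\psi-e_i\partial_j\psi$, we see that $\omega_{ij}=\partial_iH_j-\partial_jH_i$ solves the heat equation.
By \eqref{para}, $|\nabla\omega|\lesssim\norm H_{L^1(Q(1))}$ in $Q(3/4)$.
Since $\Div H=0$, we have $\Delta H_j=\sum_i\partial_i\omega_{ij}$.
Now apply \eqref{para} with $\mathcal L=\Delta$ at almost every $s\in I(1/2)$. As $\mathcal E\in W^{1,1}(\R^n)$,
\[
\norm{H(s)}_{W^{1,\infty}(B(1/2))}
\lesssim\norm{\Delta H(s)}_{L^\infty(B(3/4))}+\norm{H(s)}_{H^{-n}(B(1))}\lesssim[H].\qedhere
\]
\end{proof}

The two lemmas yield decay estimates for the quantities \eqref{scaled}.

\begin{lemma}
\label{decay}
Let $u$ be a weak solution to \eqref{QS} in $Q(z,r)$ and let $0<\theta\le1/4$. Then, with $C_0=C_0(n)$,
\begin{align}
A(\theta r)&\le\theta A(r)+C_\theta Y(r),\label{dA}\\
Y(\theta r)&\le C_0\theta^2Y(r)+C_\theta M(r),\label{dY}\\
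X(\theta r)&\le C_\theta\Big(Y(r)^2+M(r)^2+M(r)^{\frac4{m+2}}E(r)^{\frac m{m+2}}\Big).\label{dX}
\end{align}
\end{lemma}

\begin{proof}
By scaling we may take $z=0$ and $r=1$, and we drop the argument $r$.
Put $v=u-b$. Since
\[
|u_\theta(0,s)-b(s)|=\Big|\int v(y,s)\eta_\theta(y)\,dy\Big|\le\norm{\eta_\theta}_{H^n}Y,
\]
we obtain \eqref{dA}.

A divergence free test field has zero spatial mean, so $v$ also satisfies \eqref{weak}.
Let $w$ be given by Lemma \ref{pot} and put $H=v-w$. By Lemmas \ref{pot} and \ref{hom},
\begin{equation}
\label{Hb}
|H|+|\nabla H|\lesssim Y+M\qquad\text{in } Q(1/2).
\end{equation}
Define the linear map
\[
\mathcal T\varphi(y,s)=\theta\varphi(\theta y,\theta^2s)-\theta\varphi_\theta(0,\theta^2s).
\]
It annihilates functions of time alone, so
\[
Y(\theta)=[\mathcal Tv],\qquad X(\theta)=\norm{\mathcal Tv}^2_{L^2(Q(1))}.
\]
By \eqref{Hb}, $|\mathcal TH|\lesssim\theta^2(Y+M)$ in $Q(1)$.
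Also $[\mathcal Tw]\le C_\theta[w]\le C_\theta M$. This proves \eqref{dY}.

Finally, $X(\theta)\le C_\theta\norm v^2_{L^2(Q(1/4))}$.
For $0<\ell\le1/4$ we write
\[
v=(v-v_\ell)+w_\ell+H_\ell .
\]
The first term has norm at most $\ell E^{1/2}$ in $L^2(Q(1/4))$.
Estimating the other two by Lemma \ref{pot} and \eqref{Hb}, we get
\[
\norm v^2_{L^2(Q(1/4))}\lesssim\ell^2E+\ell^{-m}M^2+(Y+M)^2 .
\]
The choice $\ell=\min\{1/4,(M^2/E)^{1/(m+2)}\}$ gives \eqref{dX}.
If $M=0$ we let $\ell\to0$ instead, and if $E=0$ we take $\ell=1/4$.
\end{proof}

We also need an elementary iteration lemma.

\begin{lemma}
\label{iter}
Let $0<\theta<1$ and $0<\beta<\gamma$. Suppose that $\varphi:(0,r_0]\to[0,\infty)$ is bounded on $[\theta r_0,r_0]$ and that
\[
\varphi(\theta r)\le\theta^\gamma\varphi(r)+Dr^\beta\qquad\text{for } r\le r_0 .
\]
Then $\varphi(r)\le D'r^\beta$, where $D'$ depends only on $\theta,\beta,\gamma,D,r_0$ and the bound on $[\theta r_0,r_0]$.
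\end{lemma}

\begin{proof}
The function $\psi(r)=r^{-\beta}\varphi(r)$ satisfies $\psi(\theta r)\le\theta^{\gamma-\beta}\psi(r)+D\theta^{-\beta}$. Iterate and sum the geometric series.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{spec} and \ref{stat}}
\label{S5}

We first prove Proposition \ref{crit}. The three theorems then follow by a covering argument.

\begin{proof}[Proof of Proposition \ref{crit}]
All constants here depend only on $n$, $h$, $r_0$ and $\Lambda$.
In both cases of the proposition, the hypothesis reads
\begin{equation}
\label{Edec}
E(r)\le\Lambda r^\kappa,\qquad\text{where}\quad\kappa=\frac{(1+h)(m-2)}{m}\in(0,2).
\end{equation}
All quantities in \eqref{scaled} are bounded in terms of $\Lambda$ when $r$ stays away from zero.
Fix $\gamma$ with $\max\{1,1+h\}<\gamma<2$, and then $\theta\le1/4$ with $C_0\theta^2\le\theta^\gamma$.
Let $C_1\ge1$ be the constant $C_\theta$ of Lemma \ref{decay}.

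\begin{enumerate}[\bfseries Step 1)]
\item
We show that all the scaled quantities tend to zero at some rate.
For $\rho/2\le\rho'\le\rho\le r_0$, the Poincar\'e inequality gives
\[
\norm{u_{\rho'}(x,\cdot)-u_\rho(x,\cdot)}_{L^2(I(t,\rho))}\lesssim E(\rho)^{1/2}\lesssim\rho^{\kappa/2}.
\]
Also $|u_\rho(x,s)|\lesssim\rho^{-n/2}$. Summing over dyadic radii between $r$ and $\rho$, we find
\[
\norm{u_r(x,\cdot)}_{L^2(I(t,r))}\lesssim r\rho^{-n/2}+\rho^{\kappa/2}\qquad(r\le\rho\le r_0).
\]
For $r\le r_0^n$ we take $\rho=r^{1/n}$. Since $|F|\le|u|^2+g$,
\[
M(r)\lesssim X(r)+\norm{u_r(x,\cdot)}^2_{L^2(I(t,r))}+r^2\lesssim r^{\kappa/n}.
\]
As $\kappa/n<1$, we can apply Lemma \ref{iter} first to \eqref{dY} and then to \eqref{dA}. Hence
\begin{equation}
\label{start}
A(r)+X(r)+Y(r)\lesssim r^{\kappa/n}.
\end{equation}

\item
We absorb the sublinear term in \eqref{dX}. Put
\[
C_2=4C_1\theta^{-\gamma},\qquad C_3=\frac{C_1}{\theta-\theta^\gamma},\qquad
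\Phi=Y+C_2X,\qquad\Psi=A+C_3\Phi .
\]
Young's inequality with exponents $\frac{m+2}4$ and $\frac{m+2}{m-2}$, together with \eqref{Edec}, gives
\[
C_2C_1M^{\frac4{m+2}}E^{\frac m{m+2}}\le C_1M+CE^{\frac m{m-2}}\le C_1M+Cr^{1+h}.
\]
Therefore \eqref{dY} and \eqref{dX} imply
\[
\Phi(\theta r)\le\theta^\gamma Y(r)+2C_1M(r)+C\big(Y(r)^2+M(r)^2+r^{1+h}\big).
\]
The bound on $F$ gives $M\le2X+C(A^2+r^2)$.
By \eqref{start}, $\Psi$ is bounded, so that $M^2\lesssim\Psi^2+r^2$.
Since $4C_1=\theta^\gamma C_2$ and $r^2\le r^{1+h}$, we arrive at
\begin{equation}
\label{Phi}
\Phi(\theta r)\le\theta^\gamma\Phi(r)+C\Psi(r)^2+Cr^{1+h}.
\end{equation}
Multiply \eqref{Phi} by $C_3$ and add \eqref{dA}. As $C_1+C_3\theta^\gamma=C_3\theta$, this yields
\begin{equation}
\label{Psi}
\Psi(\theta r)\le\theta\Psi(r)+C\Psi(r)^2+Cr^{1+h}.
\end{equation}

\item
Fix $\beta$ with
\[
\frac{1+h}2<\beta<\min\{1,1+h\}.
\]
If $\Psi(r)\lesssim r^a$ for some $a>0$, then \eqref{Psi} and Lemma \ref{iter} give $\Psi(r)\lesssim r^{\min\{2a,\beta\}}$.
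Starting from \eqref{start}, we reach $\Psi(r)\lesssim r^\beta$ after finitely many steps.
Thus $\Psi(r)^2\lesssim r^{1+h}$, and Lemma \ref{iter} applied to \eqref{Phi} shows that
\[
Y(r)\le\Phi(r)\lesssim r^{1+h}.
\]
To conclude, observe that $r\osc(z,r)\le2\norm{U-b}_{L^1(Q(1))}\le2Y(r)$.
Moreover, for $r/2\le r'\le r$ and almost every $s\in I(t,r)$,
\[
r\,|u_{r'}(x,s)-u_r(x,s)|\le\norm{\eta_{r'/r}}_{H^n}Y(r)\lesssim Y(r).
\]
This proves \eqref{concl}.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Let $K\subset\Omega\times(0,T)$ be compact.
Choose $r_0\le1$ so that the closed parabolic $r_0$-neighborhood $K'$ of $K$ lies in $\Omega\times(0,T)$.
For $d>0$ and large $\Lambda$, consider the compact set
\[
K(d,\Lambda)=\Big\{z\in K:\int_{Q(z,r)}|\nabla u|^2\le\Lambda r^d\ \text{ for all } r\le r_0\Big\}.
\]
By the Vitali lemma, there are disjoint cylinders $Q(z_i,r_i)\subset K'$ on which this inequality fails and such that the $Q(z_i,5r_i)$ cover $K\setminus K(d,\Lambda)$. Hence
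\begin{equation}
\label{vitali}
\mathcal P^d_\infty\big(K\setminus K(d,\Lambda)\big)\le\frac{5^d}{\Lambda}\int_{K'}|\nabla u|^2 .
\end{equation}
Proposition \ref{crit} applies at each point of $K(d(h),\Lambda)$. Letting $\Lambda\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $d>d(0)$, choose $h\in(0,1)$ with $d(h)\le d$.
Let $K_\ep=K(d,\Lambda)$, with $\Lambda$ so large that the right side of \eqref{vitali} is less than $\ep$.
Then \eqref{concl} holds uniformly for $z=(x,t)\in K_\ep$.
Since $h>0$, summation over dyadic radii gives
\begin{equation}
\label{tele}
\esssup_{s\in I(t,r)}|u_r(x,s)-u_\rho(x,s)|\lesssim\rho^h\qquad(r\le\rho\le r_0).
\end{equation}
Mollifying the equation with its pressure, we see that $u_\rho(x,\cdot)$ is absolutely continuous and
\[
|\partial_su_\rho(x,s)|\lesssim\rho^{-n-2}\big(1+\norm{p(s)}_{L^1(B(x,r_0))}\big).
\]
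With $\sigma=2-2/q\in(0,2)$, H\"older's inequality then gives
\begin{equation}
\label{time}
|u_\rho(x,s)-u_\rho(x,t)|\lesssim\rho^{-n-2}r^\sigma\qquad\text{for } s\in I(t,r).
\end{equation}
For small $r$ we take
\[
\rho=r^{\sigma/(n+2+h)},\qquad\alpha=\frac{h\sigma}{n+2+h},\qquad c_r=u_\rho(x,t).
\]
Note that $|u_r(x,s)-\overline u_{B(x,r)}(s)|$ is at most a constant times the mean oscillation of $u(s)$ on $B(x,r)$.
Thus \eqref{concl}, \eqref{tele} and \eqref{time} yield
\[
\frac1{r^{n+2}}\int_{Q(z,r)}|u-c_r|\lesssim r^h+\rho^h+\rho^{-n-2}r^\sigma\lesssim r^\alpha .
\]
It follows that $|c_r-c_{r'}|\lesssim r^\alpha$ for $r/2\le r'\le r$.
So $c_r$ has a limit $u^*(z)$ with $|c_r-u^*(z)|\lesssim r^\alpha$, and \eqref{holder} holds uniformly on $K_\ep$.

If $z,z'\in K_\ep$ are at a small parabolic distance $r$, then $Q(z',r)\subset Q(z,2r)$.
Comparing the two averages gives $|u^*(z)-u^*(z')|\lesssim r^\alpha$.
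Finally, $\Sigma\cap K\subset K\setminus K_\ep$ for every $\ep$, so $\mathcal P^d(\Sigma)=0$ for all $d>d(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
Let $0<h<1$. The covering argument above, carried out with balls in $\R^n$, shows that
\[
\int_{B(x,r)}|\nabla u|^2=O\big(r^{d_{\rm st}(h)}\big)
\]
outside a set of zero $d_{\rm st}(h)$-dimensional Hausdorff measure.
At every point where this bound holds, the stationary case of Proposition \ref{crit} applies.
By \eqref{concl}, $u_r(x)$ converges at the rate $r^h$, and \eqref{holder} holds with $\alpha=h$.
It remains to let $h\to0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
\label{S6}

The examples play the same role for \eqref{QS} as those of Scheffer \cite{Sch87} do for \eqref{LEI}.
They are sums of rescaled copies of one eddy, which grows self-similarly out of a point and then decays by diffusion.
In this section $c$ and $C$ denote positive constants, and $\Gamma$ is the heat kernel.

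\begin{enumerate}[\bfseries Step 1)]
\item
We construct the eddy. Let
\[
\psi_\pm(y,s)=\frac1s\,\eta_{1/2}\Big(\frac y{\sqrt s}\mp e_2\Big)\quad\text{for } 0<s<1,
\]
and $\psi_\pm=0$ for other $s$. Both functions vanish outside the compact set
\[
S=\bigcup_\pm\big\{(y,s):0\le s\le1,\ |y\mp\sqrt s\,e_2|\le\sqrt s/2\big\}.
\]
Let $\Theta_\pm$ be the space-time convolution of $\Gamma$ and $\psi_\pm$, and put
\[
W=\big(\partial_2\Theta_+,\ \partial_3\Theta_--\partial_1\Theta_+,\ -\partial_2\Theta_-,\ 0,\dots,0\big).
\]
Then $\Div W=0$ and $W_s-\Delta W=\Div G$, where the only nonzero entries of $G$ are
\[
G_{12}=-G_{21}=\psi_+,\qquad G_{23}=-G_{32}=\psi_- .
\]
Since $n\ge3$, we have $\norm G^2_{L^2}=C\int_0^1s^{n/2-2}ds<\infty$.

To estimate $W$ at time $s$, split the time integral defining $\Theta_\pm$ at $s/2$.
Put the derivatives on $\Gamma$ in the earlier part and on $\psi_\pm$ in the later part, which is absent for $s\ge2$. This gives
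\begin{equation}
\label{upper}
|W|+\sqrt s\,|\nabla W|\le C\min\{s^{-1/2},s^{-(n+1)/2}\}\,e^{-c|y|^2/s}.
\end{equation}

The function $\psi_+$ is nonnegative and vanishes for $y_2\le0$. By the sign of $\partial_2\Gamma$, the first component of $W$ is positive where $y_2<0$ and $s>0$.
In the same way, the third component is positive where $y_2>0$ and $s>0$.
So $W(\cdot,1)$ has no zero on the section $s=1$ of $S$.
Since $W(y,s)=s^{-1/2}W(y/\sqrt s,1)$ for $0<s\le1$, we conclude that
\begin{equation}
\label{lower}
|W|\ge cs^{-1/2}\quad\text{and}\quad|G|\le C|W|^2\qquad\text{on } S\setminus\{0\}.
\end{equation}
Finally, as $R\to\infty$,
\begin{equation}
\label{asym}
R^{n+1}W(Ry,R^2s)\to W^\infty(y,s)
\end{equation}
uniformly on compact subsets of $\{s>0\}$. The first component of $W^\infty$ is $(\int\psi_+)\,\partial_2\Gamma$, so $W^\infty(\cdot,s)$ is not constant on any ball.

\item
We superpose eddies. For $z_j=(x_j,t_j)$ with $t_j>-1$, and $L_j>0$, let
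\[
W^j(x,t)=\frac1{L_j}W\Big(\frac{x-x_j}{L_j},\frac{t-t_j}{L_j^2}\Big),\qquad
G^j(x,t)=\frac1{L_j^2}G\Big(\frac{x-x_j}{L_j},\frac{t-t_j}{L_j^2}\Big),
\]
and let $S^j$ be the corresponding image of $S$. Suppose that
\begin{equation}
\label{C1}
\text{the sets } S^j\text{ are disjoint}\qquad\text{and}\qquad\sum_jL_j^{n-2}<\infty .
\end{equation}
As $\norm{G^j}_{L^2}^2=CL_j^{n-2}$, the series $F=\sum G^j$ converges in $L^2$.
By the energy estimate for the heat equation, $u=\sum W^j$ converges in $L^\infty L^2\cap L^2H^1$ on $\R^n\times(-1,1)$.
It is divergence free and solves $u_t-\Delta u=\Div F$. Suppose in addition that
\begin{equation}
\label{C2}
|u|\ge\tfrac12|W^j|\qquad\text{almost everywhere on } S^j,\text{ for each } j .
\end{equation}
Then \eqref{lower} gives $|F|\le C_*|u|^2$, and the pair $(C_*u,C_*F)$ solves \eqref{QS} with $p=g=0$.
So it suffices to arrange \eqref{C1} and \eqref{C2} in each example.

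\item
We prove part (1). Note that $d<d(h)<n$. Choose $\lambda$ with
\[
\max\Big\{1,\frac d{n-2}\Big\}<\lambda<\frac{n+1+h}n .
\]
Let $N_1<N_2<\cdots$ be integers, each sufficiently large in terms of the preceding ones, and set
\[
r_k=N_k^{-n/d},\qquad\ell_k=r_k^\lambda,\qquad D_k=N_k^{-1}\mathbb Z^n\cap[0,1]^n .
\]
We may assume that $r_{k+1}\le r_k/2$ and $\ell_k\le r_k/2$.
Let $K$ be the set of points that, for every $k$, lie in a closed cube of side $r_k$ centered in $D_k$.
It is the $n$-fold product of a subset of $\R$ of dimension $d/n$, so its dimension is at least $d$; see \cite[Example 4.7 and Chapter 7]{Fal}.

The $k$-th generation consists of one eddy of size $\ell_k$ at each point of $D_k\times\{-2r_k^2\}$.
Since $\#D_k\le Cr_k^{-d}$ and $\lambda(n-2)>d$, condition \eqref{C1} holds.

Consider a point $(y,t)$ with $-2r_k^2<t<-r_k^2/2$ and $|y-\xi|\le nr_k$ for some $\xi\in D_k$.
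Let $V$ be the eddy of generation $k$ at $\xi$. Later generations vanish at time $t$, so
\[
u=V+V'+V'',
\]
where $V'$ collects the other eddies of generation $k$ and $V''$ the earlier generations.
The eddies in $V'$ are centered at distance at least $1/(2N_k)$ from $y$, and $N_kr_k$ is a negative power of $N_k$.
Hence \eqref{upper} gives $|V'|\le r_k$ when $N_k$ is large.
By \eqref{upper} again,
\[
|V''|+|\nabla V''|\le B_{k-1},
\]
where $B_{k-1}$ depends only on $N_1,\dots,N_{k-1}$.
On the set $S^j$ belonging to $V$ we have $|V|\ge c/\ell_k$ by \eqref{lower}.
Thus \eqref{C2} holds if $N_k$ is large.

Now let $x\in K$ and $z=(x,0)$, and choose $\xi\in D_k$ with $|x-\xi|\le\sqrt n\,r_k/2$.
On $B(x,r_k)\times(-r_k^2,-r_k^2/2)$, \eqref{asym} gives
\[
V(y,t)=a_k\Big(W^\infty\Big(\frac{y-\xi}{r_k},\frac t{r_k^2}+2\Big)+o(1)\Big),\qquad a_k=r_k^{\lambda n-n-1}.
\]
By compactness, the mean oscillation of $W^\infty(\cdot,s)$ on $B(\zeta,1)$ has a positive lower bound for $|\zeta|\le\sqrt n$ and $1\le s\le3/2$.
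Hence, for large $k$,
\[
\osc(z,r_k)\ge ca_k-C(1+B_{k-1})r_k .
\]
Since $h<1$, we can require that $(1+B_{k-1})r_k\le r_k^h$.
Since $\lambda n-n-1<h$, we have $a_kr_k^{-h}\to\infty$. This proves (1).

\item
We prove part (2). Let $(z_j)$ be dense in $Q(1/2)$.
We go through this sequence in order, discarding $z_j$ if it lies in a set $S^i$ that has already been chosen.
Otherwise the earlier eddies are bounded near $z_j$.
By \eqref{upper} and \eqref{lower}, we can then choose $L_j\le2^{-j}$ so small that $S^j$ misses the earlier sets, $|S^j|\le2^{-j-1}|Q(1/2)|$, and
\[
|W^j|\le2^{-j}\ \text{ on }\bigcup_{i<j}S^i,\qquad
|W^j|\ge2+2\sum_{i<j}|W^i|\ \text{ on } S^j\setminus\{z_j\}.
\]
Then \eqref{C1} and \eqref{C2} hold. By \eqref{lower}, every retained point $z_j$ belongs to $\mathcal S$.

Let $z\in Q(1/2)$ lie in none of the sets $S^j$.
These sets are closed, their union is dense in $Q(1/2)$, and their diameters tend to zero.
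So $z$ is a limit of retained points, and $z\in\mathcal S$ because $\mathcal S$ is closed.
Therefore $|\mathcal S|\ge\frac12|Q(1/2)|$. \qed
\end{enumerate}

\end{document}
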